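\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Heat kernel Lefschetz density of differential operators}
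\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a holomorphic differential operator along an arbitrary holomorphic self-map of a compact hermitian manifold. We prove that the heat supertrace density of $D$ converges to an explicit current on the fixed locus, and that the same is true in families. This refines the equivariant Lefschetz formula of Felder and Tang to a local index theorem. Our Laplacian is the Kodaira Laplacian when the metric is K\"ahler. For the Kodaira Laplacian of any other metric, the local theorem is false.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a local index theorem for holomorphic differential operators. Let $E$ be a holomorphic vector bundle on a compact complex manifold $M$ of dimension $n$, and let $f:M\to M$ be a holomorphic map. A \emph{differential operator along $f$} is a map of sheaves $D:f^{-1}E\to E$ of the local form
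\begin{equation}\label{eq:D}
D\sigma=\sum_{|\alpha|\le k}a_\alpha\, f^*(\partial_x^\alpha\sigma),
\end{equation}
with holomorphic matrices $a_\alpha$. It acts on cohomology and has a Lefschetz number
\[
L(D)=\sum_j(-1)^j\tr H^j(D).
\]
For $f=\id$, Engeli and Felder \cite{EF} wrote $L(D)$ as the integral of a form built from the Hochschild cocycle of \cite{FFS}. Felder and Tang \cite{FT} treated $D=\gamma D_0$, where $D_0$ is an ordinary differential operator and $\gamma=f^{-1}$ belongs to a compact Lie group acting with finite isotropy. They obtained an integral over the fixed submanifold. Both proofs start from the McKean--Singer formula
\[
L(D)=\Str(De^{-tH})=\int_M\mu_t(D),
\]
where $H$ is a Laplacian on the Dolbeault complex and $\mu_t(D)$ is the pointwise supertrace of the kernel. A priori $\mu_t(D)$ is singular at $t=0$, to an order that grows with the order of $D$. The arguments of \cite{EF,FT} determine its integral, but do not say whether it converges.

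We prove that all the singular terms cancel before integration, and we compute the limit:
\begin{equation}\label{eq:main}
\lim_{t\to0}\mu_t(D)=\chi(D)\quad\text{as currents on }M.
\end{equation}
Here $\chi(D)$ is an explicit residue current supported on the fixed locus $M^f$. The map $f$ need not be invertible, $M^f$ may be singular and non-reduced, and the metrics on $M$ and $E$ are arbitrary smooth hermitian metrics. For $f=\id$ the convergence is uniform, and
\begin{equation}\label{eq:id}
\chi(D)=\frac1{(2\pi i)^n}\sum_\alpha\tr\Big(a_\alpha\,\partial_z^\alpha\big[J^{-1}W\big]_n\Big)\Big|_{z=0}.
\end{equation}
The power series $J$ and $W$ are a Jacobian and a holonomy of the flow of a single formal vector field. In the setting of \cite{FT} we evaluate the residues and obtain a smooth density on $M^f$. It involves only $k$ normal derivatives of the coefficients of an operator of order $k$, and this number cannot be lowered.

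The choice of $H$ matters. We take $H=[\dbar,\delta]$, where $\delta$ is the contraction of the $(1,0)$-part of the Chern connection with the metric. For a K\"ahler metric, $\delta=\dbar^*$ and $H$ is the Kodaira Laplacian used in \cite{EF,FT}. We show that for every non-K\"ahler metric the density defined by the Kodaira Laplacian diverges, already for a local first order operator on a line bundle.

Our proof works equally for a holomorphic submersion $\pi:M\to S$ and a fibrewise pair $(f,D)$. It then gives a formula of Grothendieck--Riemann--Roch type,
\begin{equation}\label{eq:family}
\sum_j(-1)^j\big[\tr\big(H^j(D)\,e^{-\mathsf R_j}\big)\big]=[\pi_*\chi(D)]\quad\text{in }\bigoplus_pH^{p,p}_{\dbar}(S),
\end{equation}
where $\mathsf R_j$ is the curvature of a Chern connection on $R^j\pi_*E$. The Lefschetz formula is the component $p=0$. We also allow the cohomology of the fibres to jump, in which case the left side is defined by a finite rank model of $R\pi_*E$.

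For operators of order zero there are several classical results. The local Riemann--Roch theorem on K\"ahler manifolds is due to Patodi \cite{Pa1}, and the local index theorem for families to Bismut \cite{Bi1}. Bismut also proved the local theorem for the Kodaira Laplacian when $\partial\dbar\omega=0$ \cite{Bi2}, and reached general metrics, in Bott--Chern cohomology, by a hypoelliptic deformation \cite{Bi3}. Patodi \cite{Pa2} treated nondegenerate fixed submanifolds under additional hypotheses, which Toledo and Tong \cite{TT} removed from the cohomological formula. For $D=\id$, Equation \eqref{eq:family} is a case of the theorem of \cite{OTT}. Cohomological Lefschetz classes of $\mathcal D$-modules are studied in \cite{Gu,RTT}.

The closest analytic result is due to Wang and Yan \cite[Theorem 4.3]{WY1}; see also \cite{WY2}. Using Getzler's rescaling on a real analytic K\"ahler manifold, they show that the heat kernel and its holomorphic derivatives are a Gaussian times a polynomial in $(\bar x-\bar y)/t$ and its differential, with coefficients smooth up to $t=0$. In that setting this is the first assertion of our Proposition \ref{prop:cancel}, and it implies that the limit \eqref{eq:main} exists for $f=\id$. To our knowledge, the closed formula for the limit, the theorem for arbitrary maps, hermitian metrics and families, and the converse for the Kodaira Laplacian are new.

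In Section 2 we construct the current $\chi(D)$ and the two sides of \eqref{eq:family}. Section 3 contains the proof of the main result, Theorem \ref{thm:main}. In Section 4 we return to compact group actions and to the Kodaira Laplacian.

\section{Formal geometry and residue currents}

Throughout, $\pi:M\to S$ is a holomorphic submersion of compact complex manifolds, with fibres $M_b$ of dimension $n\ge1$. On a first reading $S$ may be taken to be a point. We use holomorphic coordinates $(b,x)$, where $b=(b_a)$ comes from $S$, and holomorphic frames of $E$. The map $f$ satisfies $\pi f=\pi$, and $D$ has the form \eqref{eq:D}. The same formula makes $D$ act on $\cA=\Omega^{0,\bullet}(M,E)$. This action commutes with $\dbar$ and is $\Omega^{0,\bullet}(S)$-linear.

We allow forms to take values in $\pi^*\Lambda^\bullet T^{*1,0}S$ and in the relative canonical bundle $K_{M/S}$, treating $db_a$ and $dx_j$ as odd variables. Integration along the fibres, $\pi_*$, is defined on $K_{M/S}$-valued forms and currents and commutes with $\dbar$. All brackets are graded.

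Choose hermitian metrics on $E$ and on the vertical tangent bundle, and call the latter $g$. Choose also a smooth complex linear splitting of $T^{1,0}M\to\pi^*T^{1,0}S$, and let $\widetilde{\partial_{b_a}}$ be the lift of $\partial_{b_a}$. With $\nabla^E$ the Chern connection, put
\[
B_j=\sum_ig^{i\bar j}\nabla^E_{\partial_{x_i}},\qquad C_a=\nabla^E_{\widetilde{\partial_{b_a}}}-\partial_{b_a}.
\]
Each of these is a vertical vector field of type $(1,0)$ plus a matrix. They act on the coefficients of a form in the basis given by the coordinates. Let $\iota_j$ be contraction with $\partial/\partial\bar x_j$. The bundle of $(0,\bullet)$-forms has antiholomorphic transition functions, so
\[
\delta=-\sum_jB_j\iota_j,\qquad \nabla=\sum_adb_a\wedge(\partial_{b_a}+C_a)
\]
are globally defined. We set
\begin{equation}\label{eq:H}
H=[\dbar,\delta]=-\sum_j\big(B_j\partial_{\bar x_j}+(\dbar B_j)\iota_j\big),\qquad
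\kappa=[\dbar,\nabla]=-\sum_adb_a\wedge\dbar C_a,
\end{equation}
where $\dbar$ is applied to the coefficients of $B_j$ and $C_a$. Both operators commute with $\dbar$ and with multiplication by forms on $S$. The sum $H+\kappa$ is a family of generalized Laplacians along the fibres, not necessarily self-adjoint. If $S$ is a point and $g$ is K\"ahler, then $\delta=\dbar^*$ by the K\"ahler identities.

\medskip

We now attach a formal flow to each point $(b,y)$ of a chart. Let $\Lambda$ be the commutative algebra of forms of type $\bigoplus_p(p,p)$ at this point. For a smooth function $c$, let
\[
\hat c(z)=\sum_\alpha \partial_x^\alpha c(b,y)\,z^\alpha/\alpha!
\]
be its holomorphic Taylor series along the fibre. We extend the hat to operators by replacing $\partial_x$ with $\partial_z$ and $d\bar x$ with $d\bar y$. With new variables $p_1,\dots,p_n$, define
\[
\Xi=\sum_jdy_j\wedge\widehat{\dbar B_j}+\sum_adb_a\wedge\widehat{\dbar C_a},\qquad V=\sum_jp_j\hat B_j+\Xi .
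\]
For a single K\"ahler manifold, $\Xi$ packages the holomorphic derivatives of the curvature, as in Kapranov's work \cite{Ka}. Write $V=v+A$, with $v$ a vector field in $z$ and $A$ a matrix, and put
\[
\phi_i(z,p)=e^{v}(z_i),\qquad W(z,p)=e^{V}(\mathrm{Id}).
\]
These series converge over $\Lambda[[z,p]]$, since forms of positive degree are nilpotent. Modulo such forms and terms quadratic in $(z,p)$, we have $\phi_i=z_i+\sum_jg^{i\bar j}p_j$. By the formal implicit function theorem there is a unique $P(z)$, with entries in the maximal ideal of $\Lambda[[z]]$, such that
\[
\phi(z,P(z))=0 .
\]
We write $J=\det(\partial\phi/\partial p)(z,P(z))$ and, when no argument is shown, $W=W(z,P(z))$. Every Taylor coefficient of $P$, $J$ and $W$ is a smooth form in $(b,y)$, determined by finitely many derivatives of the metrics and the splitting.

On $M\times_SM$ we use coordinates $(b,x,y)$ and put
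\[
z=x-y,\qquad \theta_j=d\bar x_j-d\bar y_j,\qquad |z|^2=\sum g_{i\bar j}(b,y)z_i\bar z_j .
\]
Consider polynomials in $z,\bar z,t,t^{-1}$ and in the odd variables $\theta,dy,db,d\bar y,d\bar b$, whose coefficients are smooth matrix functions of $(b,y)$. We give them two gradings:
\[
\begin{array}{l|cccccc}
&z&\bar z&t&\theta&dy,\ db&d\bar y,\ d\bar b\\ \hline
\text{degree}&1&1&2&0&2&0\\
\text{weight}&0&1&1&1&0&0
\end{array}
\]
A \emph{Gaussian series} is a formal sum $e^{-|z|^2/t}\sum_{d\ge d_0}k_d$, where $k_d$ is such a polynomial of degree $d$. Its term of degree $d$ is $O(t^{d/2-\dim M})$, uniformly in $z$. Differential operators in $x$ act on Gaussian series through the Taylor expansions of their coefficients at $x=y$.

Define
\begin{equation}\label{eq:T}
\Theta=\frac1t\sum_j(P_j\bar z_j+dy_j\wedge\theta_j),\qquad \cG=J^{-1}We^{\Theta},\qquad \cT=\frac1{(2\pi i)^n}[\cG]_n,
\end{equation}
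where $[\ \cdot\ ]_n$ selects the terms containing $dy_1\wedge\dots\wedge dy_n$. Up to terms of degree at least two, $P_j=-\sum_ig_{i\bar j}z_i$. Hence $\cT$ is a Gaussian series of weight zero, and it begins in degree zero with
\begin{equation}\label{eq:k0}
k_0=\det(g_{i\bar j})\prod_{j=1}^n\frac{dy_j\wedge\theta_j}{2\pi i\,t}.
\end{equation}
Let $N_y$ and $N_S$ count the factors $dy$ and $db$ respectively, and let $N=N_y+N_S$.

\begin{lemma}\label{lem:flow}
We have $(t\partial_t+N-n)\cG=\sum_j\hat B_j(P_j\cG)+\Xi\,\cG$.
\end{lemma}

\begin{proof}
Consider the derivation $\cX=\sum p_j\partial_{p_j}+N-v$ of $\Lambda[[z,p]]$. The operator $V$ is homogeneous of degree one for $\sum p_j\partial_{p_j}+N$. The exponential series therefore give
\[
\cX\phi=0,\qquad \cX W(z,p)=A\,W(z,p),\qquad \cX p_j=p_j .
\]
Let $X_j$ be the vector field part of $\hat B_j$. Differentiating the first equation in $p_j$ gives
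\[
\cX(\partial_{p_j}\phi)=-\partial_{p_j}\phi+X_j\phi .
\]
Applying $X_j$ to $\phi(z,P(z))=0$ gives $X_j\phi=-\sum_kX_j(P_k)\partial_{p_k}\phi$ at $p=P$.

The $\phi_i$ generate the kernel of the substitution $p=P$. So $\cX$ descends to a derivation of $\Lambda[[z]]$, namely $\cY=N-v$, where from now on $v$ and $A$ are evaluated at $p=P$. The equations above become
\[
\cY P_j=P_j,\qquad \cY W=AW,\qquad \cY J=-\Big(n+\sum_jX_j(P_j)\Big)J .
\]
Thus $\cY\Theta=\Theta$ and $\cY\cG=\big(n+\sum X_j(P_j)+A+\Theta\big)\cG$. It follows that
\[
\sum_j\hat B_j(P_j\cG)+\Xi\,\cG=\Big(N-\cY+A+\sum_jX_j(P_j)\Big)\cG=(N-n-\Theta)\cG .
\]
Finally, $t\partial_t\cG=-\Theta\cG$.
\end{proof}

The next lemma computes the limit of a term of weight zero after a holomorphic pullback. The limits are residue currents of Bochner--Martinelli type, and the proof follows the usual method for such currents \cite{PTY,An}.

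Let $s=(s_1,\dots,s_n)$ be holomorphic on a connected complex manifold, and let $|s|$ be its norm for a smooth hermitian metric. For a multi-index $\beta$ and a set $I=\{i_1<\dots<i_e\}$, put $l=|\beta|+|I|$ and
\[
R_t^{\beta,I}=t^{-l}e^{-|s|^2/t}\,\bar s^\beta\,d\bar s_I,\qquad
\omega_I(\bar s)=\sum_{a=1}^e(-1)^{a-1}\bar s_{i_a}\,d\bar s_{I\setminus i_a}.
\]

\begin{lemma}\label{lem:res}
As $t\to0$, the forms $R_t^{\beta,I}$ converge to a current $R^{\beta,I}$ supported on $\{s=0\}$. Locally there is $\epsilon>0$ such that the error on each test form is $O(t^\epsilon)$. If $s\not\equiv0$, then $R^{\beta,\varnothing}=0$, and for $I\ne\varnothing$
\[
R^{\beta,I}=(l-1)!\,\lim_{t\to0}\ \dbar\,\eta(|s|^2/t)\wedge\frac{\bar s^\beta\,\omega_I(\bar s)}{|s|^{2l}},
\]
where $\eta$ is any smooth function equal to $0$ near $0$ and to $1$ near $\infty$.
\end{lemma}

\begin{proof}
The case $s\equiv0$ is trivial. Otherwise, by Hironaka's theorem and a partition of unity, we may pull back the test form and assume that $s=\sigma s'$. Here $\sigma=w^c$ is a monomial in holomorphic coordinates $w$, and $s'$ has no zeros. Put $\rho=|s'|^2$ and $r=\rho|\sigma|^2/t$.

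Let $\eta$ be any smooth function on $[0,\infty)$ with $\eta(r)=O(r^l)$ at $0$ and $\eta(r)=\eta(\infty)+O(1/r)$ at $\infty$. We claim that, for test forms $\psi$ of top degree,
\begin{equation}\label{eq:pv}
\int\eta(r)\,\sigma^{-l}\psi=\eta(\infty)\,C(\psi)+O(t^\epsilon),
\end{equation}
with a current $C$ independent of $\eta$. This is clear away from $\sigma=0$. Near a point where, say, $w_1=0$ and $c_1>0$, the smooth change of variable $w_1\mapsto\rho^{1/(2c_1)}w_1$ reduces us to $\rho=1$.

Write $w_j=r_je^{i\vartheta_j}$ and integrate first in $\vartheta$. By Taylor's formula, the integral of the coefficient of $\psi$ against $e^{-il\,c\cdot\vartheta}$ vanishes to order $lc_j$ along $r_j=0$, for every $j$. It is therefore $O(|\sigma|^l)$, and the pole disappears. Now \eqref{eq:pv} follows because $|\eta(r)-\eta(\infty)|\le \mathrm{const}\cdot r^{-\epsilon}$ and $|\sigma|^{-2\epsilon}$ is integrable for small $\epsilon$.

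We have
\[
d\bar s_I=\bar\sigma^{|I|}\Big(d\bar s'_I+\frac{d\bar\sigma}{\bar\sigma}\wedge\omega_I(\bar s')\Big),\qquad
\frac{d\bar\sigma}{\bar\sigma}=\frac{\dbar r}{r}-\dbar\log\rho,\qquad \frac{\bar\sigma}t=\frac r{\rho\sigma}.
\]
With $\eta_l(r)=\int_0^r\tau^{l-1}e^{-\tau}d\tau$, this gives
\[
R_t^{\beta,I}=\dbar\eta_l(r)\wedge\sigma^{-l}\alpha+r^le^{-r}\sigma^{-l}\alpha',
\]
where $\alpha$ and $\alpha'$ are smooth and independent of $t$, and $\sigma^{-l}\alpha=\bar s^\beta\omega_I(\bar s)/|s|^{2l}$. The first term is absent if $I=\varnothing$. The second term is $O(t^\epsilon)$ by \eqref{eq:pv}. To the first we apply Stokes' theorem and then \eqref{eq:pv}. Its limit depends on $\eta_l$ only through $\eta_l(\infty)=(l-1)!$.
\end{proof}

We can now define the density. Near a fixed point, write $f(b,y)=(b,y+s(b,y))$, and use the same frame of $E$ at a point and at its image. Since $\cT$ has weight zero, there are unique smooth forms $c_{\nu\beta I}$ in $(b,y)$ such that
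\begin{equation}\label{eq:c}
\sum_\alpha\tr\big(a_\alpha(b,y)\,\partial_z^\alpha\cT\big)=e^{-|z|^2/t}\sum_{\nu,\beta,I}z^\nu c_{\nu\beta I}\wedge\frac{\bar z^\beta\,\theta_I}{t^{|\beta|+|I|}} .
\end{equation}
Measuring $s$ with the metric $g(b,y)$, we put
\begin{equation}\label{eq:chi}
\chi(D)=\sum_{\nu,\beta,I}s^\nu c_{\nu\beta I}\wedge R^{\beta,I}.
\end{equation}
The sum is finite, because the terms of degree greater than $2\dim M$ in \eqref{eq:c} tend to zero uniformly. Outside $M^f$ we put $\chi(D)=0$. We will see that these local currents agree on overlaps. For $f=\id$, Equation \eqref{eq:chi} reduces to \eqref{eq:id}.

\begin{remark}
Let $S$ be a point. If $g$ is K\"ahler, then in normal coordinates the vector field part of $\Xi$ vanishes at $0$, and its linear part is the curvature matrix $\mathsf R$. At $z=0$ we find
\[
P=0,\qquad J^{-1}W=\det\Big(\frac{\mathsf R}{e^{\mathsf R}-1}\Big)e^{-\mathsf R^E},
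\]
where $\mathsf R^E$ is the curvature of $E$. So $\chi(\id)$ is the top component of $\mathrm{Td}(M)\,\mathrm{ch}(E)$. On a curve, near an isolated fixed point where the metrics are constant, we get instead
\[
\chi(D)=\frac1{2\pi i}\sum_\alpha\alpha!\,\tr(a_\alpha)\;\dbar\frac1{(y-f(y))^{\alpha+1}}\wedge dy .
\]
\end{remark}

For the cohomological side we need a finite rank model of $R\pi_*E$. The following construction is a version of one due to Block \cite{Bl}. We include it because we need to control the kernels.

\begin{lemma}\label{lem:model}
There are a graded smooth vector bundle $F$ of finite rank on $S$, a differential $\dbar_F$ of total degree one on $\Omega^{0,\bullet}(S,F)$ satisfying the Leibniz rule, and chain maps
\[
u:\Omega^{0,\bullet}(S,F)\to\cA,\qquad q:\cA\to\Omega^{0,\bullet}(S,F)
\]
that are inverse homotopy equivalences over $\Omega^{0,\bullet}(S)$. Moreover, $q$ has a smooth kernel, and $1-uq=[\dbar,h]$ for a smooth family $h$ of pseudodifferential operators.
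\end{lemma}

\begin{proof}
The splitting identifies $\cA$ with forms on $S$ with values in $\cA_b=\Omega^{0,\bullet}(M_b,E)$. We first construct $F$ and a smooth family of exact complexes $(\cC^j=F_b^{j+1}\oplus\cA_b^j,\,d)$ containing $\cA_b$ as a subcomplex. We use descending induction on $j$, starting with $j=n$.

Suppose that $F^{l}$ is defined for $l>j$, with $F^l=0$ for $l>n$, and that $\cC$ is exact in degrees greater than $j$. Choose metrics on the $F^l$. The operator $\Delta=dd^*+d^*d$ on $\cC^{j+1}$ differs from the Kodaira Laplacian by a smoothing operator of finite rank. By exactness it is invertible, and its inverse is a smooth pseudodifferential family. Thus $1-d^*\Delta^{-1}d$ is a smooth family of projections onto the cocycles of $\cC^j$. In particular, every cocycle at a point $b$ extends to a smooth family of cocycles.

The cocycles at $b$, modulo $\dbar\cA_b^{j-1}$, form a finite dimensional space. Adjoining finitely many such families as generators of a trivial bundle $F^j$ therefore makes $\cC$ exact in degree $j$ at $b$. It is then exact nearby, because invertibility of $\Delta$ is an open condition. By compactness, finitely many generators suffice for all of $S$. For $j=-1$ we let $F^{-1}$ be the bundle of cocycles in $\cC^{-1}=F^0$, and stop. Then $h_0=d^*\Delta^{-1}$ satisfies $[d,h_0]=1$.

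On $\cC$-valued forms, choose an operator $\bA$ of total degree one which satisfies the Leibniz rule, restricts to $\dbar$ on $\cA$, and has $d$ as its component of form degree zero. Then $\bA^2$ is linear over forms and vanishes on $\cA$. Its lowest nonzero component $o$ has positive form degree and commutes with $d$, so $o=[d,h_0o]$. Replacing $\bA$ by $\bA-h_0o$ removes this component and creates no lower one. After finitely many steps $\bA^2=0$.

Now $[\bA,h_0]$ is unipotent, is linear over forms, and commutes with $\bA$. Hence $h_1=h_0[\bA,h_0]^{-1}$ satisfies $[\bA,h_1]=1$. Write
\[
\bA=\begin{pmatrix}-\dbar_F&0\\ u&\dbar\end{pmatrix},\qquad h_1=\begin{pmatrix}h'&q\\ *&h\end{pmatrix}.
\]
The equations $\bA^2=0$ and $[\bA,h_1]=1$ say that $u$ and $q$ are chain maps, that $1-uq=[\dbar,h]$, and that $qu-1=[\dbar_F,h']$.
\end{proof}

We are thus led to two traces of $D$, with values in $\bigoplus_pH^{p,p}_{\dbar}(S)$.

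\begin{enumerate}
\item Choose a $(1,0)$-connection $\nabla^F$ on $F$ preserving the grading, let $\kappa_F=[\dbar_F,\nabla^F]$, and put
\[
\Tr_1(D)=\big[\str(qDu\,e^{-\kappa_F})\big].
\]
This is the Atiyah--Chern character of $R\pi_*E$ with the endomorphism $D$ inserted.
\item The second trace is $\Tr_2(D)=[\pi_*\chi(D)]$.
\end{enumerate}

If the dimensions of the $H^j(M_b,E)$ are constant, then $\Tr_1(D)$ is the left side of \eqref{eq:family}. Indeed, in the first step of the proof above we may then take for $F$ the bundle of harmonic forms. The component of $\dbar_F$ of form degree zero vanishes. The component of form degree one kills the fibrewise classes of closed forms, since $q$ is a chain map, so it is the Dolbeault operator of $\bigoplus_jR^j\pi_*E$. The other components of $\dbar_F$, and the components of $qDu$ of positive form degree, lower the grading of $F$ and do not affect the supertrace. In particular, $\Tr_1(D)=L(D)$ when $S$ is a point.

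\section{Local Lefschetz formula}

We compare the two traces through a third one, defined by the heat kernel. It equals $\Tr_1$ for every $t$, and its density converges to $\chi(D)$.

\subsection{The heat trace}

We write a smoothing operator that is linear over forms on $S$ as
\[
(Q\sigma)(b,x)=\int_yK_Q(b,x,y)\wedge\sigma(b,y).
\]
Here $K_Q$ is a form on $M\times_SM$ with values in $E\boxtimes(E^*\otimes K_{M/S})$; compare \cite{St}. Let $\Str Q$ be the fibre integral of the pullback of $\tr K_Q$ to the diagonal. Evaluation on kernels of rank one shows that this is the usual supertrace. When $S$ is a point, the pullback itself is the usual pointwise supertrace times the volume form. By Stokes' theorem the kernel of $[\dbar,Q]$ is $\dbar K_Q$, and hence
\begin{equation}\label{eq:stokes}
\Str[\dbar,Q]=\dbar\Str Q .
\end{equation}

Let $K_t$ be the kernel of $e^{-tH-\kappa}$, and let $\Gamma=(f,\id):M\to M\times_SM$. The \emph{heat density} of $D$ is
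\[
\mu_t(D)=\sum_\alpha\tr\big(a_\alpha\,\Gamma^*\partial_x^\alpha K_t\big),\qquad\text{so that}\qquad \pi_*\mu_t(D)=\Str(De^{-tH-\kappa}).
\]

\begin{proposition}\label{prop:ms}
For every $t>0$, the form $\mu_t(D)$ is $\dbar$-closed and $[\pi_*\mu_t(D)]=\Tr_1(D)$. In particular, $\Tr_1(D)$ does not depend on the model in Lemma \ref{lem:model} or on $\nabla^F$.
\end{proposition}

\begin{proof}
Put $U_\tau=e^{-\tau(tH+\kappa)}$. By uniqueness for the heat equation, $U_\tau$ commutes with $\dbar$. So the kernel of $DU_1$ is closed, and therefore so is $\mu_t(D)$. We have
\[
DU_1-DU_1uq=[\dbar,DU_1h],
\]
and $DU_1h$ has a smooth kernel. By \eqref{eq:stokes}, $\Str(DU_1)$ is cohomologous to $\Str(DU_1uq)=\str(qDU_1u)$.

The operator $u'=(\nabla+t\delta)u-u\nabla^F$ is linear over forms on $S$, and
\[
\dbar u'+u'\dbar_F=(tH+\kappa)u-u\kappa_F .
\]
Differentiating $U_\tau ue^{-(1-\tau)\kappa_F}$ in $\tau$, we obtain
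\[
U_1u-ue^{-\kappa_F}=\dbar u''+u''\dbar_F,\qquad u''=-\int_0^1U_\tau u'e^{-(1-\tau)\kappa_F}\,d\tau .
\]
Therefore $\str(qDU_1u)-\str(qDu\,e^{-\kappa_F})=\dbar\str(qDu'')$.
\end{proof}

\subsection{Asymptotic expansion}

We use the following standard facts \cite[Theorems 2.30 and 2.48]{BGV}, which do not require self-adjointness. Consider a smooth family of generalized Laplacians on compact fibres, with principal part $-\sum g^{i\bar j}\partial_{x_i}\partial_{\bar x_j}$. Its heat kernel is smooth in all variables, and is $O(t^\infty)$ with all derivatives away from the diagonal. Near the diagonal it has an asymptotic expansion
\[
(\pi t)^{-n}e^{-\operatorname{dist}(x,y)^2/t}\sum_{j\ge0}t^j\Phi_j(b,x,y),\qquad\Phi_0(b,y,y)=\mathrm{Id}.
\]
This expansion is uniform in $b$, may be differentiated, and solves the heat equation formally.

Apply this to $H+\kappa$. We have $\operatorname{dist}(x,y)^2=|z|^2+O(|z|^3)$. Substitute $z=\sqrt t\,\zeta$ and use Taylor's formula in $\sqrt t$. In a small chart the remainders are bounded by high powers of $t$ times a Gaussian in $\zeta$. Replacing $db$ by $db/t$ then gives
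\begin{equation}\label{eq:K}
K_t\sim K=e^{-|z|^2/t}\sum_{d\ge0}k_d .
\end{equation}
This means that a sufficiently long partial sum approximates $K_t$, with any given number of derivatives, uniformly to any given order in $t$.

The kernel of the identity is the delta function of the diagonal times $\prod_j(-\frac i2\,dy_j\wedge\theta_j)$. Hence the leading term of \eqref{eq:K} is the form $k_0$ of \eqref{eq:k0}. Because of the rescaling of $db$, the heat equation takes the form
\[
\cL K=0,\qquad \cL=t\partial_t+N_S+tH+\kappa .
\]

\begin{proposition}\label{prop:cancel}
The series $K$ has no terms of negative weight. Its part of weight zero is $\cT$.
\end{proposition}

\begin{proof}
In our variables $\partial_x=\partial_z$, $\partial_{\bar x}=\partial_{\bar z}$, $d\bar x=d\bar y+\theta$ and $\iota_j=\partial/\partial\theta_j$. By \eqref{eq:H}, the operator $\cL$ lowers neither degree nor weight. Its weight preserving part is
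\[
\cL'=t\partial_t+N_S-t\sum_j\big(\hat B_j\partial_{\bar z_j}+\widehat{\dbar B_j}\,\iota_j\big)-\sum_adb_a\wedge\widehat{\dbar C_a}.
\]
We have $t\partial_{\bar z_j}\cG=P_j\cG$ and $t\iota_j\cG=-dy_j\wedge\cG$. By Lemma \ref{lem:flow},
\[
\cL'\cG=(t\partial_t+N_S)\cG-\sum_j\hat B_j(P_j\cG)-\Xi\,\cG=(n-N_y)\cG .
\]
Since $\cL'$ commutes with $N_y$, we get $\cL'\cT=0$. Consequently $\cL(K-\cT)$ has only terms of positive weight.

The degree preserving part of $\cL$ is $\cL_0=t\partial_t+N_S+tH_0$, where $H_0=-\sum g^{i\bar j}(b,y)\partial_{z_i}\partial_{\bar z_j}$. It also preserves weight, and
\[
e^{|z|^2/t}\cL_0\,e^{-|z|^2/t}=\Big(t\partial_t+N_S+n+\sum_j(z_j\partial_{z_j}+\bar z_j\partial_{\bar z_j})\Big)+tH_0 .
\]
Take a monomial of degree $d$ that contains $dy_1\wedge\dots\wedge dy_n$ and has polynomial degree $e$ in $(z,\bar z)$. The operator in parentheses multiplies it by $(d+e)/2$, while $tH_0$ lowers $e$. So $\cL_0$ is injective on the span of these terms when $d>0$.

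The series $K$ and $\cT$ have the same leading term, so $K-\cT$ has only terms of positive degree. Suppose that it has a nonzero bihomogeneous component of weight at most zero, and take such a component $Z$ of smallest degree. The component of $\cL(K-\cT)$ with the same degree and weight is $\cL_0Z\ne0$. This is a contradiction.
\end{proof}

\subsection{Limit of the heat density}

The preceding results combine to give our main theorem.

\begin{theorem}\label{thm:main}
Let $\pi:M\to S$ be a holomorphic submersion of compact complex manifolds, and let $E$ be a holomorphic vector bundle on $M$. Let $f:M\to M$ be any holomorphic map with $\pi f=\pi$, and let $D$ be a fibrewise differential operator along $f$. The following hold for all hermitian metrics and splittings.
\begin{enumerate}
\item Equation \eqref{eq:chi} defines a $\dbar$-closed current $\chi(D)$ on $M$, supported on $M^f$. There is $\epsilon>0$ such that, on every test form,
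\[
\mu_t(D)=\chi(D)+O(t^\epsilon).
\]
This convergence holds also for an operator defined only on an open subset of $M$. If $f=\id$, then $\chi(D)$ is the smooth form \eqref{eq:id} and the error is $O(t)$ locally uniformly.
\item We have $\Tr_1(D)=\Tr_2(D)$ in $\bigoplus_pH^{p,p}_{\dbar}(S)$. In particular, if $S$ is a point, then
\[
\sum_j(-1)^j\tr H^j(D)=\langle\chi(D),1\rangle .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Away from $M^f$ we have $\mu_t(D)=O(t^\infty)$. Near a fixed point we may replace $K_t$ by a long partial sum of \eqref{eq:K}, with a uniform error $O(t)$ in $\mu_t(D)$. The derivatives $\partial_z^\alpha$ preserve weight. The pullback $\Gamma^*$ sends $z,\bar z,\theta$ to $s,\bar s,d\bar s$. Thus a monomial of weight $w$ contributes a term
\[
t^w\,s^\nu c\wedge R_t^{\beta,I}
\]
with a smooth form $c$.

By Proposition \ref{prop:cancel}, we always have $w\ge0$, and the terms with $w=0$ are those of \eqref{eq:c}. By Lemma \ref{lem:res}, the terms with $w\geq1$ are $O(t)$ as currents, and the others converge to \eqref{eq:chi} with error $O(t^\epsilon)$. Being limits of the closed global forms $\mu_t(D)$, the local currents \eqref{eq:chi} agree on overlaps and are closed. If $f=\id$, then $s=0$ and $R_t^{\beta,I}$ does not depend on $t$, which gives the uniform estimate. This proves (1).

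By Proposition \ref{prop:ms}, the forms $\pi_*\mu_t(D)$ all represent $\Tr_1(D)$, and by (1) they converge to $\pi_*\chi(D)$. By Serre duality, the Dolbeault class of a closed current on $S$ is determined by its values on closed forms. This proves (2).
\end{proof}

\section{Equivariant density and the Kodaira Laplacian}

In this section $S$ is a point. We first evaluate the residues in \eqref{eq:chi} in the situation of \cite{FT}. Assume that $f$ lies in a compact group of automorphisms and that $g$ is invariant. We need no assumption on isotropy groups or on the metric of $E$.

By Bochner's linearization theorem, near a fixed point there are coordinates $y=(y',w)\in\C^m\times\C^r$ in which $f(y',w)=(y',Tw)$, with $1-T$ invertible. Let $\phi^0$ and $W^0$ be the series $\phi(z,p)$ and $W(z,p)$ at the point $(y',0)$, with $dw=d\bar w=0$. We identify $w$ with $(0,w)$ and write $p=(p',p'')\in\C^m\times\C^r$. With formal variables $\xi=(\xi_1,\dots,\xi_n)$, put
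\[
\Psi(p,w)=\phi^0(Tw+\xi,p)-w .
\]
By invariance, $g$ is block diagonal along $M^f$, so $\partial\Psi/\partial(p',w)$ is invertible. Hence the equations $\Psi=0$, $p''=0$ have a unique formal solution $p(\xi),w(\xi)$. Substituting this solution, define the smooth top degree form
\begin{equation}\label{eq:equiv}
\chi^f(D)=(-1)^r\sum_\alpha\partial_\xi^\alpha\left[\frac{\tr\big(a_\alpha(y',w)\,W^0(Tw+\xi,p)\big)}{\det\big(\partial\Psi/\partial(p',w)\big)}\right]_m\Bigg|_{\xi=0}
\end{equation}
on the part of $M^f$ in the chart. Here $[\ \cdot\ ]_m$ is the component of type $(m,m)$. For a smooth function $\psi$, we define $\chi^f(\psi D)$ by using the holomorphic Taylor series of $\psi a_\alpha$ in $w$.

\begin{theorem}\label{thm:equiv}
For every test function $\psi$ supported in the chart,
\[
\lim_{t\to0}\int_M\psi\,\mu_t(D)=\frac1{(2\pi i)^m}\int_{M^f}\chi^f(\psi D).
\]
The form $\chi^f(D)$ depends on $a_\alpha$ only through the derivatives $\partial_w^\nu a_\alpha(y',0)$ with $|\nu|\le|\alpha|$.
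\end{theorem}

\begin{proof}
Here $s=(T-1)w$. Put $\bar u=\bar s/t\in\C^r$. By the proof of Theorem \ref{thm:main}, we must integrate
\[
\psi\sum_\alpha\tr(a_\alpha\partial_\xi^\alpha\cT)\big|_{\xi=0},\qquad\text{with}\quad z=s+\xi,\quad \bar z=t\bar u,\quad \theta=t\,d\bar u .
\]
We integrate first in $w$, expanding all smooth functions of $y$, including the metric in the Gaussian, in Taylor series in $w$ and $\bar w$. The substitution $w=\sqrt t\,\zeta$ shows that only finitely many terms matter, uniformly in $y'$.

The Gaussian becomes $e^{\ell\cdot\bar u}$, for independent linear forms $\ell_1(w),\dots,\ell_r(w)$. We have
\begin{equation}\label{eq:gauss}
\int_{\C^r}w^\nu\bar u^\beta e^{\ell\cdot\bar u}\prod_{a=1}^r\frac{dw_a\wedge d\bar u_a}{2\pi i}
=\Res\frac{(-1)^{|\beta|}\beta!\,w^\nu\,dw}{\ell_1^{\beta_1+1}\cdots\ell_r^{\beta_r+1}} .
\end{equation}
For $\nu=0$ this follows from the Gaussian integral and rotation invariance. The general case follows by integration by parts in $\bar u$, since $\ell_ae^{\ell\cdot\bar u}=\partial_{\bar u_a}e^{\ell\cdot\bar u}$.

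The integral \eqref{eq:gauss} is independent of $t$. Each $\bar w_a$ or $d\bar w_a$ is $t$ times a linear expression in $\bar u$ or $d\bar u$. In the limit we may therefore put $\bar w=d\bar w=0$ in all coefficients. The factors $d\bar u_a$ must then come from $\exp\sum dw_a\wedge d\bar u_a$, so elsewhere we may also put $dw=0$.

Expanding $e^{(P''-\ell)\cdot\bar u}$ and using \eqref{eq:gauss}, we obtain the geometric series for $1/(P_{m+1}\cdots P_n)$. The limit of the integral in $w$ is thus
\[
\frac1{(2\pi i)^m}\sum_\alpha\partial_\xi^\alpha\left[\Res\frac{\psi\,\tr(a_\alpha W)\,dw}{J\,P_{m+1}\cdots P_n}\right]_m\Bigg|_{\xi=0}.
\]
By Cauchy's formula, the residue is the value of $\psi\tr(a_\alpha W)/(J\det\partial_wP'')$ at the simple formal zero of $P''$.

Holomorphic Taylor expansion in $w$ of the base point replaces $\hat c(z)$ by $\hat c(z+w)$. It therefore replaces $\phi(z,p)$ by $\phi^0(z+w,p)-w=\Psi(p,w)$, and $W(z,p)$ by $W^0(Tw+\xi,p)$. In particular, $\Psi(P,w)=0$ and $J=\det\partial_p\Psi$. Differentiating gives $\partial_w\Psi=-\partial_p\Psi\cdot\partial_wP$, whence
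\[
\det\big(\partial\Psi/\partial(p',w)\big)=(-1)^rJ\det\partial_wP'' .
\]
This proves the formula.

When $p''=0$ and $dw=d\bar w=0$, the vector field $v$ is invariant under $1\oplus T$, because $g$ and the functions $\bar y'_j$ are. So $(p(0),Tw(0))$ is also a solution at $\xi=0$. Uniqueness gives $Tw(0)=w(0)$, that is, $w(0)=0$. The last assertion follows.
\end{proof}

With a partition of unity, Theorem \ref{thm:equiv} expresses $L(D)$ as the integral of a smooth form over $M^f$, as in \cite{FT}. For $D$ of order $k$, the whole current $\chi(D)$ depends only on the restriction of $D$ to the $k$-th infinitesimal neighbourhood of $M^f$. At an isolated fixed point, \eqref{eq:equiv} reads
\[
\frac1{\det(1-T)}\sum_\alpha\partial_\xi^\alpha\tr a_\alpha\big((1-T)^{-1}\xi\big)\Big|_{\xi=0},
\]
so the number $k$ cannot be lowered.

\medskip

We finally show that $H$ cannot be replaced by the Kodaira Laplacian $\square=[\dbar,\dbar^*]$ outside the K\"ahler case. Let $\mu_t^\square(D)$ be the heat density defined by $\square$, and let $\omega$ be the fundamental form of $g$.

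\begin{theorem}\label{thm:kahler}
If $d\omega=0$, then $\mu_t^\square(D)\to\chi(D)$ for all $E$, $f$ and $D$. Suppose that $d\omega\neq0$ at a point $y_0$, and choose holomorphic coordinates centred and orthonormal at $y_0$. Then there are a hermitian metric on the trivial line bundle and an index $a$ such that, with $f=\id$, the density $\mu_t^\square(\partial_{x_a})$ does not converge as a current on any neighbourhood of $y_0$.
\end{theorem}

\begin{proof}
In the K\"ahler case $\square=H$, and Theorem \ref{thm:main} applies. In general, $\dbar$ is the sum of $\sum d\bar x_j\wedge\nabla_{\partial/\partial\bar x_j}$, formed with the Chern connections, and an algebraic torsion term. Taking adjoints gives the standard formula
\[
\dbar^*=\delta+\sum_je_j\iota_j+\sum_{l,j,k}c_{ljk}\,d\bar x_l\,\iota_j\iota_k,\qquad c_{ljk}=-c_{lkj}.
\]
The coefficients depend only on $g$. Up to a nonzero constant, $c$ is the torsion with its indices moved by $g$, so $c(y_0)\ne0$. We obtain
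\begin{equation}\label{eq:box}
\square=H+\sum_j\big(e_j\partial_{\bar x_j}+(\dbar e_j)\iota_j\big)
+\sum_{l,j,k}\big(\dbar c_{ljk}\wedge d\bar x_l\,\iota_j\iota_k-2c_{ljk}\,d\bar x_l\,\iota_k\partial_{\bar x_j}\big).
\end{equation}

Give the trivial line bundle the metric $e^{-\lambda\varphi}$, where $\lambda$ is real and $\varphi=\sum\varphi_{jk}x_j\bar x_k$ near $y_0$, with $(\varphi_{jk})$ hermitian. The heat kernel of $\square$ has an expansion $K^\square$ of the form \eqref{eq:K}, which we consider at $y=y_0$. Its terms are determined recursively by the injective operator $\cL_0$, so they are polynomials in $\lambda$.

Define the \emph{order} of a monomial to be its degree, minus its power of $\lambda$, minus its number of factors $d\bar y$. By \eqref{eq:H} and \eqref{eq:box}, $t\square$ does not lower the order. Its order preserving part is $t(H_0+Q)$, where
\[
Q=\lambda\sum\varphi_{jk}\,d\bar y_k\,\iota_j-2\sum c_{ljk}\,d\bar y_l\,\iota_k\partial_{\bar z_j}
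-\sum(\dbar g^{i\bar j})\iota_j\partial_{z_i}+\sum\dbar c_{ljk}\wedge d\bar y_l\,\iota_j\iota_k
\]
and all coefficients are evaluated at $y_0$. These four sums are nilpotent, and they commute with each other and with $H_0$. So
\[
K'=e^{-tQ}\big(e^{-|z|^2/t}k_0\big)
\]
is killed by $\partial_t+H_0+Q$, has order zero, and has leading term $k_0$. The last paragraph of the proof of Proposition \ref{prop:cancel}, with order in place of weight, shows that $K^\square-K'$ has positive order.

The coefficient of $\lambda^{n-1}t^{-1}$ in $\mu_t^\square(\partial_{x_a})$ at $y_0$ comes from the monomial
\[
\lambda^{n-1}t^{-1}z_a\prod_jdy_j\wedge d\bar y_j .
\]
This monomial has order zero, so we may compute its coefficient in $K'$. The first sum in $Q$ must be used $n-1$ times. One further factor $d\bar y$ is needed, so either the second or the third sum is used once. The third produces a factor $\bar z$ and does not contribute. The coefficient is therefore
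\[
\frac2{(2\pi i)^n(n-1)!}\Big(\sum_{j,k}\varphi_{jk}\,d\bar y_k\wedge dy_j\Big)^{n-1}\wedge\sum_{l,k}c_{lak}\,d\bar y_l\wedge dy_k .
\]

The $(n-1)$-st powers of real $(1,1)$-forms span the forms of type $(n-1,n-1)$. So this expression is nonzero for some $a$ and some $\varphi$. For all but finitely many $\lambda$, the coefficient of $t^{-1}$ in $\mu_t^\square(\partial_{x_a})$ is then nonzero at $y_0$. The density has a locally uniform expansion in powers of $t$ with smooth coefficients, so it cannot converge as a current near $y_0$.
\end{proof}

On a complex torus the operators $\partial_{x_a}$ are global. Every non-K\"ahler metric on a torus therefore gives a global counterexample. This includes the metrics with $\partial\dbar\omega=0$, for which $\mu_t^\square(\id)$ converges by \cite{Bi2}.

\begin{remark}
The proof of convergence in Theorem \ref{thm:main} uses only that $\Gamma$ is holomorphic. So $\Gamma^*\partial_x^\alpha K_t$ converges as a current, in local charts, for every holomorphic map $\Gamma$ from a complex manifold to $M\times_SM$. This covers holomorphic correspondences and resolved graphs of meromorphic maps.

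The density \eqref{eq:equiv} and the Hochschild density of \cite{FT} have the same total integral, since both compute the Lefschetz number. We do not claim that they agree pointwise. It would be interesting to write their difference as an explicit exact form.
\end{remark}

\begin{thebibliography}{WY2}

\bibitem[An]{An} M. Andersson, \emph{Residue currents and ideals of holomorphic functions}, Bull. Sci. Math. \textbf{128} (2004), 481--512.

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[Bi1]{Bi1} J.-M. Bismut, \emph{The Atiyah--Singer index theorem for families of Dirac operators: two heat equation proofs}, Invent. Math. \textbf{83} (1986), 91--151.

\bibitem[Bi2]{Bi2} J.-M. Bismut, \emph{A local index theorem for non K\"ahler manifolds}, Math. Ann. \textbf{284} (1989), 681--699.

\bibitem[Bi3]{Bi3} J.-M. Bismut, \emph{Hypoelliptic Laplacian and Bott--Chern cohomology}, Progr. Math. \textbf{305}, Birkh\"auser, 2013.

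\bibitem[Bl]{Bl} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, CRM Proc. Lecture Notes \textbf{50} (2010), 311--339.

\bibitem[EF]{EF} M. Engeli and G. Felder, \emph{A Riemann--Roch--Hirzebruch formula for traces of differential operators}, arXiv:math/0702461.

\bibitem[FFS]{FFS} B. Feigin, G. Felder and B. Shoikhet, \emph{Hochschild cohomology of the Weyl algebra and traces in deformation quantization}, Duke Math. J. \textbf{127} (2005), 487--517.

\bibitem[FT]{FT} G. Felder and X. Tang, \emph{Equivariant Lefschetz number of differential operators}, arXiv:0706.1021.

\bibitem[Gu]{Gu} S. Guillermou, \emph{Lefschetz class of elliptic pairs}, Duke Math. J. \textbf{85} (1996), 273--314.

\bibitem[Ka]{Ka} M. Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem[OTT]{OTT} N. O'Brian, D. Toledo and Y. L. Tong, \emph{A Grothendieck--Riemann--Roch formula for maps of complex manifolds}, Math. Ann. \textbf{271} (1985), 493--526.

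\bibitem[PTY]{PTY} M. Passare, A. Tsikh and A. Yger, \emph{Residue currents of the Bochner--Martinelli type}, Publ. Mat. \textbf{44} (2000), 85--117.

\bibitem[Pa1]{Pa1} V. K. Patodi, \emph{An analytic proof of Riemann--Roch--Hirzebruch theorem for Kaehler manifolds}, J. Differential Geom. \textbf{5} (1971), 251--283.

\bibitem[Pa2]{Pa2} V. K. Patodi, \emph{Holomorphic Lefschetz fixed point formula}, Bull. Amer. Math. Soc. \textbf{79} (1973), 825--828.

\bibitem[RTT]{RTT} A. Ramadoss, X. Tang and H.-H. Tseng, \emph{Hochschild Lefschetz class for $\mathcal D$-modules}, arXiv:1203.6885.

\bibitem[St]{St} M. Stern, \emph{Fixed point theorems from a de Rham perspective}, arXiv:math/0606564.

\bibitem[TT]{TT} D. Toledo and Y. L. Tong, \emph{The holomorphic Lefschetz formula}, Bull. Amer. Math. Soc. \textbf{81} (1975), no.~6.

\bibitem[WY1]{WY1} M. Wang and J. Yan, \emph{Feynman graph integrals on K\"ahler manifolds}, arXiv:2507.09170.

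\bibitem[WY2]{WY2} M. Wang and J. Yan, \emph{Renormalizations in holomorphic field theories on K\"ahler manifolds}, arXiv:2608.00546.

\end{thebibliography}

\end{document}
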